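\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[breaklinks]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{oldtheorem}{Theorem}
\renewcommand{\theoldtheorem}{\Alph{oldtheorem}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\sloppy

\title{Complexity of the emptiness problem for graph-walking automata over every fixed signature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Non-emptiness of graph-walking automata is known to be NEXP-complete
when the signature (the alphabet of node labels and directions) is a part of the input.
This paper shows that the problem is in EXP for every fixed signature,
and, more generally, whenever the number of directions is bounded.
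Furthermore, its complexity is determined for each signature:
the problem is in L, or NP-complete, or PSPACE-complete, or EXP-complete,
according to explicit decidable conditions on the signature.
The same classification holds for nondeterministic automata, with NL in place of L.
\end{abstract}

\section{Introduction}

This paper determines, separately for each signature,
how hard it is to decide whether a graph-walking automaton accepts at least one graph.

A graph-walking automaton is a finite automaton that starts at a marked node of a graph
and moves along its edges, reading the labels of the nodes it visits.
Its inputs are graphs over a \emph{signature},
which lists the node labels, the labels of edge end-points (directions),
and the directions available at each node label.
The model originates in the study of maze exploration, see Budach~\cite{Budach}.
In the form used here it is due to Kunc and Okhotin~\cite{KuncOkhotin},
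who showed how to make such automata halt, return to the initial node, and work reversibly.
The cost of these transformations was studied by Martynova and Okhotin~\cite{MO_lb}.

Strings and trees are graphs over particular signatures, and for them the complexity of non-emptiness is known.
For two-way automata the problem is NP-complete over a one-letter alphabet (Galil~\cite{Galil})
and PSPACE-complete over larger alphabets (Kozen~\cite{Kozen}).
For tree-walking automata it is EXP-complete (see Boja\'nczyk~\cite{Bojanczyk}).
The general problem was solved by Martynova~\cite{Martynova},
who proved it NEXP-complete, for deterministic as well as for nondeterministic automata.

In Martynova's hardness proof, however, the signature grows with the input.
For strings and trees, hardness holds already over a fixed alphabet,
and one might expect some fixed signature to be NEXP-hard as well.
For fixed signatures in general, no upper bound better than NEXP appears to have been known.

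It is proved here that the expectation is wrong, unless $\mathrm{EXP}=\mathrm{NEXP}$:
for every fixed signature, non-emptiness is in EXP.
Moreover, every signature belongs to one of four types,
for which the problem is, respectively, in L, NP-complete, PSPACE-complete and EXP-complete.
Thus, the cases of unary strings, strings and trees
already exhibit all the non-trivial complexities that a signature can have.

The definitions are given in Section~\ref{s:definitions}.
In Section~\ref{s:unfolding}, node labels are divided into \emph{common} ones, which can be used in any quantity,
and \emph{rare} ones, which occur at most $B$ times in total in any graph.
This relies on the balanced vectors of Martynova~\cite{Martynova}.
It is then shown, using the foldings of Stallings~\cite{Stallings},
that an accepting computation of an $n$-state automaton
can be moved to a tree with at most $nB$ extra edges.

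In Section~\ref{s:exp}, this gives a deterministic algorithm
with running time exponential in the size of the input and in $B$.
For a signature with $k$ directions one has $B \leqslant (k+1)^{k/2}$,
and so the bound EXP holds whenever $k$ is bounded.
The signatures in Martynova's reduction have exponentially many rare nodes.

The four types of signatures are defined in Section~\ref{s:types},
where the classification is stated as Theorem~\ref{t:main}.
The upper bounds PSPACE and NP are proved in Section~\ref{s:upper}, for nondeterministic automata.
The matching lower bounds are proved in Section~\ref{s:hard}, for deterministic automata.

\section{Graph-walking automata and fragments}\label{s:definitions}

Signatures, graphs and automata are defined as in~\cite{KuncOkhotin,Martynova}.
Graphs with some edges missing, called fragments, are used in addition.

\begin{definition}
A \emph{signature} $S=(D,-,\Sigma,\Sigma_0,(D_a)_{a\in\Sigma})$ consists of
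a finite set of directions $D$ with an involution $d \mapsto -d$,
a finite set of node labels $\Sigma$,
a set of initial labels $\Sigma_0\subseteq\Sigma$,
and a set $D_a\subseteq D$ for each label $a$.
A label $a$ is said to \emph{contain} the directions from $D_a$.
\end{definition}

\begin{definition}
A \emph{fragment} over $S$ is a triple $(V,+,\lambda)$,
where $V$ is a finite set of nodes, $\lambda\colon V\to\Sigma$ is a labelling,
and $+\colon V\times D\to V$ is a partial function such that,
whenever $v+d$ is defined, $d\in D_{\lambda(v)}$ and $(v+d)+(-d)=v$.

An \emph{end} is a pair $(v,d)$ with $d\in D_{\lambda(v)}$.
It is \emph{free} if $v+d$ is undefined;
otherwise it belongs to the \emph{edge} $\{(v,d),(v+d,-d)\}$.
A node is \emph{initial} if its label is in $\Sigma_0$.
A \emph{graph} is a fragment with no free ends and with exactly one initial node.
A fragment is \emph{extendable} if it can be turned into a graph by adding nodes and edges.
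\end{definition}

Loops are allowed, and if $d=-d$, then a loop $v+d=v$ has only one end.
Graphs need not be connected.

\begin{definition}
A \emph{graph-walking automaton} over $S$ is a quadruple $A=(Q,q_0,F,\delta)$,
where $Q$ is a finite set of states, $q_0\in Q$, $F\subseteq Q\times\Sigma$,
and $\delta(q,a)\subseteq Q\times D_a$ for all $q\in Q$ and $a\in\Sigma$.
It is \emph{deterministic} if each $\delta(q,a)$ has at most one element, and is empty for $(q,a)\in F$.
\end{definition}

From a configuration $(q,v)$, the automaton may move to $(q',v+d)$
if $(q',d)\in\delta(q,\lambda(v))$ and $v+d$ is defined.
It \emph{accepts} a fragment with a unique initial node $v_0$
if some computation leads from $(q_0,v_0)$ to a configuration $(q,v)$ with $(q,\lambda(v))\in F$.
The \emph{non-emptiness problem} asks whether a given automaton accepts some graph,
or, equivalently, some extendable fragment.

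Throughout the paper, $k=|D|$ and $n=|Q|$.
It is assumed that there is at least one graph over $S$, since otherwise no automaton accepts anything.
All reductions work in polynomial time.

\section{Accepting computations need few cycles}\label{s:unfolding}

The first question is which fragments are extendable.
Consider non-negative integer vectors $(x_a)_{a\in\Sigma}$ that satisfy the equations
\begin{equation}\label{e:balance}
	\sum_{a:\; d\in D_a}x_a=\sum_{a:\; -d\in D_a}x_a \qquad (d\in D).
\end{equation}
Such a vector is \emph{balanced} if $\sum_{a\in\Sigma_0}x_a=1$,
and it is a \emph{circulation} if $\sum_{a\in\Sigma_0}x_a=0$.
Martynova~\cite[Lemma~1]{Martynova} proved that
a graph with exactly $x_a$ nodes of each label $a$ exists if and only if $x$ is balanced.

\begin{definition}
A label $a$ is \emph{common} if $h_a>0$ for some circulation $h$, and \emph{rare} otherwise.
A node is called common or rare according to its label.
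The maximum number of rare nodes in a graph over $S$ is denoted by $B$.
\end{definition}

Initial labels are rare.
A sum of circulations is a circulation, so there is one that is positive on all common labels.

The bound on $B$ uses the Steinitz lemma, in the way it is used in integer programming
by Eisenbrand and Weismantel~\cite{EisenbrandWeismantel}.

\begin{oldtheorem}[Grinberg and Sevast'yanov~\cite{GrinbergSevastyanov}]\label{t:steinitz}
For any norm on $\mathbb{R}^r$, a finite family of vectors of norm at most $1$ with zero sum
can be ordered so that all partial sums have norm at most $r$.
\end{oldtheorem}

\begin{lemma}\label{l:extend}
A fragment is extendable if and only if some graph has,
for every rare label, at least as many nodes with this label as the fragment.
Furthermore, $B\leqslant (k+1)^{k/2}$.
\end{lemma}

\begin{proof}
The condition is clearly necessary.
Conversely, let $x$ and $y$ count the labels in the fragment and in the graph,
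and let $h$ be a circulation positive on all common labels.
For a large $t$, the balanced vector $y+th$ is at least $x$ in every coordinate.
Add isolated nodes to the fragment, so that its labels are counted by $y+th$.
For $d\neq -d$, there are now equally many ends in the directions $d$ and $-d$,
and the existing edges use equally many of each.
So the free ends in these directions can be joined in pairs.
Free ends with $d=-d$ are made into loops. The result is a graph.

For the bound on $B$, let $\pm d_1,\ldots,\pm d_r$ be all the directions with $d\neq-d$, so that $2r\leqslant k$.
Assign to each node of a graph the vector in $\{-1,0,1\}^r$
whose $i$-th coordinate is its number of ends in the direction $d_i$
minus its number of ends in the direction $-d_i$.
These vectors sum to zero. Order them by Theorem~\ref{t:steinitz} for the maximum norm.
If there are $t>(2r+1)^r$ nodes, then two of the partial sums of lengths $0,\ldots,t-1$ coincide.
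Hence the nodes split into two non-empty sets, each satisfying~\eqref{e:balance}.
The set without the initial node gives a circulation, so all its nodes are common.
The other set gives a balanced vector, and thus a smaller graph with the same number of rare nodes.
Repeating this shows that $B\leqslant(2r+1)^r\leqslant(k+1)^{k/2}$.
\end{proof}

In particular, \emph{adding common nodes and any edges to an extendable fragment keeps it extendable}.
This makes it possible to replace a common node visited by an automaton with several copies.
Only the visits to rare nodes have to close cycles, and there are few such visits.

\begin{lemma}\label{l:unfold}
Let an $n$-state automaton $A$ accept a graph $G$
by a computation with $t$ moves and without repeated configurations.
Then $A$ accepts some extendable fragment $H$
by a computation with $t$ moves that visits all its nodes,
and $H$ consists of a spanning tree and at most $nB$ further edges.
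\end{lemma}

\begin{proof}
Let the computation visit the nodes $u_0,\ldots,u_t$, moving in the directions $d_1,\ldots,d_t$.
Take new nodes $0,\ldots,t$, give the node $i$ the label of $u_i$,
and take the edges $\{(i-1,d_i),(i,-d_i)\}$ for $i=1,\ldots,t$.
For the time being, one end may belong to several edges.
The map $\varphi(i)=u_i$ preserves labels and edges.
This will remain true, because only nodes with the same image will be merged.

First, for each rare node of $G$, merge all its pre-images.
Each node of $G$ is visited at most $n$ times, so fewer than $nB$ nodes are lost.
Hence the number of edges minus the number of nodes is now at most $nB-1$.

Next, fold the edges, as in Stallings~\cite{Stallings}:
while there are two edges $\{(x,d),(y,-d)\}$ and $\{(x,d),(y',-d)\}$ with $y\neq y'$, merge $y$ with $y'$.
This is allowed, since $\varphi(y)=\varphi(x)+d=\varphi(y')$.
Each folding removes one node and at least one edge, so the above difference does not grow.

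When no folding applies, each end belongs to at most one edge, and the result is a connected fragment $H$.
It has at most $nB$ edges outside any spanning tree.
The map $\varphi$ is injective on its rare nodes,
so $H$ has one initial node and is extendable by Lemma~\ref{l:extend}.
The images of $0,\ldots,t$ in $H$ form a walk with the same labels and directions as in $G$,
and $A$ accepts along this walk.
\end{proof}

The spanning tree will always be rooted at the initial node, and the remaining edges are called \emph{chords}.
For a non-root node $v$, its \emph{entry direction} $d(v)$ is the direction of the move from its parent to $v$.

\section{The non-emptiness problem for a fixed signature is in EXP}\label{s:exp}

The fragment from Lemma~\ref{l:unfold} can be very large,
but it can be assembled from parts, each having few connections to the rest.
Such parts are summarized by tables like those of Shepherdson~\cite{Shepherdson}.

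\begin{definition}
A \emph{piece} is a fragment with at most one initial node and at most $B$ rare nodes,
in which some free ends are declared \emph{terminals} and are given distinct numbers.

An \emph{entry} to a piece is either a configuration at the node of a terminal,
given by the terminal and a state, or the initial configuration, if the piece has an initial node.
An \emph{exit} is either a move through a terminal,
given by the terminal and the new state, or acceptance.

The \emph{profile} of a piece, for an automaton $A$, lists the directions of the terminals,
the number of nodes with each rare label,
and all pairs of an entry and an exit connected by a computation of $A$ within the piece.
\end{definition}

To \emph{glue} pieces is to take their disjoint union,
join some pairs of terminals with opposite directions by edges
(a terminal with $d=-d$ may be joined to itself),
and choose new terminals among the remaining ones.
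The result is required to be a piece.
Its profile is computed from the profiles of the constituents in polynomial time,
by a reachability search on their entries and exits.
Note that an accepted fragment remains accepted
if a piece in it is replaced by one with the same terminal directions
whose profile contains all the old pairs.

\begin{theorem}\label{t:exp}
There is a deterministic algorithm that,
given a signature and a nondeterministic automaton over it, of total size $N$,
decides non-emptiness in time $2^{(N+B)^{O(1)}}$.
\end{theorem}

\begin{proof}
The following questions are integer programs over the equations~\eqref{e:balance}:
whether there is a graph over $S$;
whether a label is common;
whether some graph has more than $b$ rare nodes;
and, by Lemma~\ref{l:extend}, whether a fragment with given numbers of rare labels is extendable.
Integer programming is in NP~\cite{Papadimitriou}, so these questions are answered in exponential time.
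In particular, $B$ is found by trying $b=1,2,\ldots$

Consider pieces with terminal numbers at most $2nB+k$.
Their profiles have size polynomial in $N+B$, so there are $2^{(N+B)^{O(1)}}$ of them.
The algorithm starts with the profiles of single nodes,
and closes this set under gluing one or two pieces at a time.
It answers ``yes'' if it obtains the profile of an extendable piece
that connects the initial configuration to acceptance.
In that case the automaton indeed accepts a graph.

Conversely, let the automaton accept a graph.
A shortest accepting computation repeats no configurations, so Lemma~\ref{l:unfold} gives a fragment $H$.
Cut all its chords.
Regard each subtree as a piece, whose terminals are the chord ends in it
and the end leading to its parent, if there is one.
This piece is obtained from its top node by gluing the subtrees of the children one by one.
At each moment, the terminals are among the at most $k$ ends of that node and the at most $2nB$ chord ends.
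One last gluing restores the chords. So the profile of $H$ is found.
\end{proof}

Together with the bound $B\leqslant(k+1)^{k/2}$, this gives the following.

\begin{corollary}\label{c:exp}
For every fixed signature, non-emptiness of nondeterministic graph-walking automata is in EXP.
This remains true if the signature is a part of the input,
as long as inputs of size $N$ have $O(\log N/\log\log N)$ directions.
\end{corollary}

\section{Four types of signatures}\label{s:types}

Let the signature $S$ be fixed.
The complexity of the problem depends on the ways in which common nodes can follow one another.

A \emph{step} is a triple $(d,a,e)$, where $a$ is a common label, $-d,e\in D_a$ and $e\neq-d$.
It describes entering a node by a move in the direction $d$ and leaving it through another end.
A \emph{route} from $d_0$ to $d_\ell$ is a sequence of steps
\begin{equation*}
	w=(d_0,a_1,d_1)(d_1,a_2,d_2)\cdots(d_{\ell-1},a_\ell,d_\ell).
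\end{equation*}
For $\ell\geqslant1$, the piece $P_w$ is the path of nodes $v_1,\ldots,v_\ell$ labelled with $a_1,\ldots,a_\ell$,
with $v_i+d_i=v_{i+1}$ for $i<\ell$, and with the terminals $(v_1,-d_0)$ and $(v_\ell,d_\ell)$.
Write $d\to^* e$ if there is a route from $d$ to $e$, possibly empty.
Directions reachable from each other form a \emph{class}.

\begin{definition}
A direction $d$ is \emph{ambiguous} if at least two common labels contain $-d$.
It is \emph{flexible} if $d\to^* c$ for some ambiguous $c$, and \emph{rigid} otherwise.

A \emph{handle} for $d$ is an extendable fragment that consists of a simple path from the initial node,
possibly with no edges, whose last node has a free end in the direction $d$.
A direction is \emph{accessible} if it has a handle.
\end{definition}

The entry directions in a spanning tree of an extendable fragment are all accessible.

\begin{definition}
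Consider the following conditions on a signature.
\begin{description}
\item[(C1)]
	For some accessible $d$, there is a non-empty route from $d$ to $d$.
\item[(C2)]
	For some accessible $d$, there are two distinct steps $(d,a_1,e_1)$ and $(d,a_2,e_2)$ with $e_1\to^* d$,
	such that either $a_1\neq a_2$ and $e_2\to^* d$, or $a_1=a_2$ and $e_2$ is flexible.
\item[(C3)]
	For some accessible flexible $d$, there are two distinct steps $(d,a,e_1)$ and $(d,a,e_2)$
	with $e_1\to^* d$ and $e_2\to^* d$.
\end{description}
The \emph{type} of the signature is the greatest $i$ for which (C$i$) holds, and it is $0$ if none of them holds.
\end{definition}

Clearly, (C3) implies (C2), and (C2) implies (C1).
Informally, (C1) gives arbitrarily long paths, (C2) allows data to be written along a path,
and (C3) allows data to be written on a binary tree.

The type is computable.
Indeed, if two nodes of a handle are left in the same direction,
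then the nodes after the first of them, up to and including the second, can be cut out.
So only handles with at most $k$ nodes need to be tried.

\begin{theorem}\label{t:main}
For every fixed signature $S$, the non-emptiness problem for deterministic graph-walking automata over $S$ is
\begin{itemize}
\item in L, if $S$ has type $0$;
\item NP-complete, if $S$ has type $1$;
\item PSPACE-complete, if $S$ has type $2$;
\item EXP-complete, if $S$ has type $3$.
\end{itemize}
The same holds for nondeterministic automata, with NL in place of L.
\end{theorem}

For example, the signature of strings with end-markers has type~1 if there is one letter,
and type~2 if there are more.
For another example, let there be $k\geqslant3$ directions, and let every label contain all of them.
With one non-initial label, all directions are rigid, and the type is~1,
even though the graphs have unbounded treewidth.
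With two non-initial labels, the type is~3.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $S$ have type~0.
A simple path from the initial node of a graph cannot contain $k+1$ consecutive common nodes:
two of them would be entered in the same direction, which gives (C1).
The path also has at most $B$ rare nodes, so its length is bounded.
Hence there are only finitely many possibilities for the connected component of the initial node.
The automaton is simulated on each of them in logarithmic space,
nondeterministically if the automaton is nondeterministic.

For types 1, 2 and 3, the upper bounds are Theorem~\ref{t:np}, Theorem~\ref{t:pspace} and Corollary~\ref{c:exp}.
The lower bounds are Theorems~\ref{t:nphard}, \ref{t:pspacehard} and~\ref{t:exphard}.
\end{proof}

\section{Upper bounds for signatures of types 1 and 2}\label{s:upper}

In this section, $A$ is a nondeterministic automaton with $n$ states.
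The constants and the polynomials depend only on the signature.

Beyond a rigid direction, the labels of common nodes are predetermined.
For a rigid $e$, define trees $T_e^j$ as follows.
The tree is empty if $j=0$, or if no common label contains $-e$.
Otherwise, its root has the unique common label containing $-e$,
the end of the root in the direction $-e$ is the only terminal,
and $T_{e'}^{j-1}$ is attached to the root in each of its other directions $e'$.
These directions $e'$ are rigid as well.
Every finite tree of common nodes entered in the direction $e$ is a part of some $T_e^j$.
Let $R=kn(n+1)$.

\begin{lemma}\label{l:depth}
For every rigid $e$ and every $j$, each pair in the profile of $T_e^j$ is also in the profile of $T_e^R$.
The latter profile is computable in polynomial time.
\end{lemma}

\begin{proof}
Let $\Phi_j$ consist of all triples of a rigid direction $e$, an entry to $T_e^j$ and an exit connected to this entry.
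There are at most $R$ possible triples, and $\Phi_j\subseteq\Phi_{j+1}$.
The set $\Phi_{j+1}$ is computed from $\Phi_j$ by gluing, in a way independent of $j$.
So the sequence is constant from $j=R$ on.
\end{proof}

The \emph{saturation} $\widehat X$ of a piece $X$ is obtained by attaching $T_e^R$
to every free end in a rigid direction $e$, except for the terminals.
Only common nodes are added.
By Lemma~\ref{l:depth}, the profile of a saturated single node is computable in polynomial time.

In a tree with chords, call a node \emph{marked} if it is rare or has a chord end.

\begin{lemma}\label{l:skeleton}
If $A$ accepts a graph, then it accepts $\widehat K$ for some extendable fragment $K$
that consists of a spanning tree and at most $nB$ chords,
and in which every node has a marked node in its subtree or has a flexible entry direction.
\end{lemma}

\begin{proof}
Take $H$ from Lemma~\ref{l:unfold},
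and delete every maximal subtree that has no marked nodes and is entered in a rigid direction $e$.
Such a subtree is connected to the rest of $H$ by one edge, and it is a part of some $T_e^j$.
By Lemma~\ref{l:depth}, the tree $T_e^R$ can be used instead of it.
\end{proof}

The fragment $K$ has at most $B+2nB=O(n)$ marked nodes.
If (C3) fails, then its tree is thin enough to be guessed in polynomial space.

\begin{theorem}\label{t:pspace}
If a signature does not satisfy \textup{(C3)}, then non-emptiness over it is in PSPACE.
\end{theorem}

\begin{proof}
Define the \emph{rank} of a node $v$ of $K$.
If the subtree of $v$ has $m>0$ marked nodes, then the rank is $k+m$.
Otherwise, it is the number of directions $e$ with $d(v)\to^* e$, which is at most $k$.

The rank of a child does not exceed the rank of its parent $v$, and at most one child has the same rank as $v$.
This is clear if the subtree of $v$ has marked nodes.
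If it has none, then $v$ is common, and $d(v)$ is accessible and flexible.
For each child $v'$ there is a step $(d(v),\lambda(v),d(v'))$,
and the ranks are equal only if $d(v')\to^* d(v)$.
Two such children would give (C3).

Cut the chords, and regard the saturated subtrees as pieces, as in the proof of Theorem~\ref{t:exp}.
The profile of a saturated subtree of rank at most $r$ can be guessed by the following recursive procedure.
It goes bottom-up along the path formed by the nodes of rank $r$, keeping only the profile of the part already passed.
At each node, it guesses the label and the terminals,
obtains the profiles of the remaining children by at most $k$ recursive calls for rank $r-1$,
and glues all these profiles to that of the saturated node.
If there are no nodes of rank $r$, the procedure just calls itself for rank $r-1$.

The depth of the recursion is $O(n)$, and each level stores $O(1)$ profiles of polynomial size.
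At the end, the algorithm joins the chords, and checks acceptance and extendability.
Every profile computed belongs to an actual piece, so a positive answer is always correct.
By Lemma~\ref{l:skeleton}, it is obtained for some guesses whenever $A$ accepts a graph.
Nondeterministic polynomial space is PSPACE by Savitch's theorem.
\end{proof}

For membership in NP, an accepted fragment has to be described succinctly.
Say that a piece has a \emph{description of size $m$}
if it is glued from single nodes and paths of the form $P_{z^s}$,
where the number of the single nodes plus the total length of the routes $z$ is at most $m$.
The exponents $s$ are not counted.

The difficulty is with long routes within a class of rigid directions, which need not be periodic.
They are handled by the next three lemmata.
The first one shows that such a class is rigid backwards as well.

\begin{lemma}\label{l:reverse}
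Let $(d,a,e)$ be a step with $d$ and $e$ in the same class $C$ of rigid directions.
Then $a$ is the only common label containing $e$, and all directions in $D_a$ are rigid.
\end{lemma}

\begin{proof}
Let $h$ be a circulation positive on all common labels, and let $\nu(c)=\sum_{b:\,c\in D_b}h_b$.
By~\eqref{e:balance}, $\nu(c)=\nu(-c)$.
For every step $(d',a',e')$ within $C$,
\begin{equation*}
	\nu(d')=\nu(-d')=h_{a'}\leqslant\nu(e'),
\end{equation*}
with equality only if no other common label contains $e'$.
Each such step lies on a closed route within $C$, so the equality holds.
This proves the first claim.

Every $e'\in C$ is the last direction of some step $(d',a',e')$ within $C$.
Hence $-e'$ is not ambiguous, and every step from $-e'$ has the label $a'$.
Such a step leads either to $-d'$, or to a direction reachable from $d'$, which is rigid.
So no ambiguous direction is reachable from the set $\{-e' \mid e'\in C\}$, and all its elements are rigid.
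Finally, $D_a$ consists of $-d$ and of directions reachable from $d$.
\end{proof}

The second lemma is a form of the well-known dichotomy for the growth of regular languages,
cf.~Szilard et al.~\cite{Szilard}.

\begin{lemma}\label{l:nfa}
Let a one-way nondeterministic finite automaton (NFA) with $M$ states accept a string $u$.
Then $u$ is a concatenation of at most $3M$ powers of strings of length at most $M$,
or the NFA accepts all strings in $x\{z_0,z_1\}^*y$,
for some $x,y,z_0,z_1$ of length at most $3M^2$ with $z_0\neq z_1$ and $|z_0|=|z_1|$.
\end{lemma}

\begin{proof}
Split an accepting run into at most $M$ parts within strongly connected components,
separated by single transitions.
For a non-empty part starting in a state $s$, let $z$ be the string read on a shortest cycle through $s$.
If every such part reads a prefix of its $z^\omega$, then the first alternative holds.

Otherwise, for some $s$ and $z$, there is a path from $s$ within its component that reads a non-prefix of $z^\omega$.
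A shortest such path has length at most $M|z|$,
because before its last transition it never repeats a state together with the position modulo $|z|$.
Extend it to a closed path that reads a string $z'$ of length at most $M^2+M$.
Put $z_0=zz'$ and $z_1=z'z$.
These strings are different, since $zz'=z'z$ would make $z'$ a prefix of $z^\omega$.
Let $x$ and $y$ be shortest strings leading to $s$, and from $s$ to acceptance.
\end{proof}

Now a long route is either nearly periodic,
or each way of crossing it can be given a short detour of its own.

\begin{lemma}\label{l:reroute}
For every non-empty route $w$ within a class $C$ of rigid directions,
there is a piece $Z$ of common nodes, with a description of size polynomial in $n$
and with the same terminal directions as $P_w$,
such that each pair in the profile of $\widehat{P_w}$ is in the profile of $\widehat Z$.
\end{lemma}

\begin{proof}
If $|w|\leqslant2R$, take $Z=P_w$.
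Otherwise, let $w=w'uw''$, where $|w'|=|w''|=R$, and let the route $u$ lead from $d$ to $e$.

Let $a$ be the label of a step within $C$. By Lemma~\ref{l:reverse}, all its directions are rigid.
Denote by $U_a$ the saturation of a single node labelled with $a$, with no terminals.
Let $\Lambda_a$ be the set of pairs of states $(p,p')$ such that $A$ can go
from the centre of $U_a$ in the state $p$ to the centre in the state $p'$, possibly without moving.
By Lemma~\ref{l:depth}, if a computation within any tree of common nodes starts at a node labelled with $a$,
and returns to this node or accepts, then the same outcome is possible in $U_a$.

\textbf{Step 1} is to describe the crossings of $\widehat{P_u}$ by NFA.
A \emph{crossing} is a computation that enters at one terminal in a state $q$,
and exits through the other terminal in a state $q'$.
Its \emph{kind} is given by $q$, $q'$ and its orientation, forward or backward.
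Number the kinds that occur in $\widehat{P_u}$ by $1,\ldots,r$, where $r\leqslant2n^2$.

For a forward kind $i$, define an NFA $\mathcal N_i$ that reads steps.
Its set of states is $C\times Q$, its initial state is $(d,q)$, and its accepting state is $(e,q')$.
By a step $(d',a,e')$ it may go from $(d',p)$ to $(e',p'')$
if $(p,p')\in\Lambda_a$ and $(p'',e')\in\delta(p',a)$ for some $p'$.
This NFA accepts $u$.
Indeed, between its first arrival at a node of $P_u$ and its first move onwards along the path,
a crossing goes from this node to itself within a tree of common nodes.

For a backward kind, apply the same construction to the reversed routes, formed by the steps $(-e',a,-d')$,
and then reverse the resulting NFA, so that it reads the original routes.
Also let $\mathcal N_0$ accept all routes from $d$ to $e$.

Thus, each of $\mathcal N_0,\ldots,\mathcal N_r$ has at most $kn$ states, accepts $u$,
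and accepts only routes from $d$ to $e$, which lie within $C$.
For $i\geqslant1$, each route $W$ accepted by $\mathcal N_i$ gives a crossing of kind $i$,
in which moves along $P_W$ alternate with computations described by the sets $\Lambda_a$.

If the first alternative of Lemma~\ref{l:nfa} holds for some $\mathcal N_i$,
then $P_w$ itself has a description of polynomial size, and one can take $Z=P_w$.
So assume that each $\mathcal N_i$ accepts all strings in $x_i\{z_{i,0},z_{i,1}\}^*y_i$,
where the four strings have length at most $\mu=3(kn)^2$.

\textbf{Step 2} is to construct $Z$. Let $\ell=(r+1)\mu$.
Consider the routes $x_igg'y_i$, where each of $g$ and $g'$ consists of $\ell+1$ blocks $z_{i,0}$ or $z_{i,1}$.
The prefix of length $\ell$ of such a route depends only on $g$.
It includes the first $r$ blocks, and hence takes at least $2^r>r$ values.
The same is true for the suffix of length $\ell$ and for $g'$.
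Therefore, one can choose, one by one, routes $W_0,\ldots,W_r$ of this form, with $W_i$ accepted by $\mathcal N_i$,
so that their prefixes of length $\ell$ are pairwise distinct, and so are their suffixes of length $\ell$.
Their lengths are polynomial in $n$ and greater than $2\ell$.

Take the paths $P_{W_0},\ldots,P_{W_r}$.
Merge the $j$-th nodes of two paths whenever their first $j-1$ steps coincide,
and merge the $j$-th nodes from the end whenever their last $j-1$ steps coincide.
This affects only the first $\ell$ and the last $\ell$ nodes of each path.
Merged nodes have equal labels: at the beginning this is because they are entered in the same rigid direction,
and at the end this follows from Lemma~\ref{l:reverse}.
If two nodes merged at the beginning are also left in the same direction, then their successors are merged too,
and symmetrically at the end.
So the result is a piece $Y$ with two terminals, in the directions $-d$ and $e$,
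which are connected by each of the paths $P_{W_i}$.
Let $Z$ consist of $P_{w'}$, $Y$ and $P_{w''}$, glued in a row.

\textbf{Step 3} is to compare the profiles.
Let $v$ be a node of $Y$, labelled with $a$.
Every computation from the centre of $U_a$ can be repeated in $\widehat Z$ from $v$, by moving in the same directions.
Indeed, all nodes of $\widehat Z$ are common, so the labels met are the same by rigidity.
The computation stays within distance $R$ from its starting point,
so it does not run out of the attached trees, nor out of $P_{w'}$ or $P_{w''}$.
Whenever it returns to the centre of $U_a$, its copy returns to $v$.

Now take a computation in $\widehat{P_w}$ from an entry to an exit,
and cut it at each move into or out of $\widehat{P_u}$.
The parts outside $\widehat{P_u}$ are kept.
A crossing of kind $i$ is replaced with a crossing along $P_{W_i}$,
which is possible by Step~1 and the previous paragraph.
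Every other part starts at the first or the last node of $P_u$,
and either accepts, or returns to this node and leaves through the terminal where it entered.
The corresponding terminal node of $Y$ has the same label $a$.
So the same outcome is possible in $U_a$, and hence in $\widehat Z$.
\end{proof}

\begin{theorem}\label{t:np}
If a signature does not satisfy \textup{(C2)}, then non-emptiness over it is in NP.
\end{theorem}

\begin{proof}
Let $A$ accept a graph, and let $K$ be given by Lemma~\ref{l:skeleton}.
It is first shown that the tree of $K$ has $O(n)$ leaves.

Consider the forest formed by all common nodes of $K$ with flexible entry directions.
Each unmarked leaf of $K$ is a leaf of this forest.
If a node of the forest has a common parent, then the parent is in the forest too.
So the roots are children of rare nodes, and there are at most $kB$ of them.
If a node $v$ has two or more children in the forest, then none of these children $v'$ satisfies $d(v')\to^* d(v)$,
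for otherwise (C2) would hold with $a_1=a_2$.
Thus, the class changes at each branching, and a path in the forest has at most $k$ branchings.
Hence the forest has at most $kB\cdot k^k$ leaves, which is a constant.

It follows that only $O(n)$ nodes of $K$ are marked or have a number of children other than one.
All remaining nodes form $O(n)$ paths $P_w$.
Each of these routes $w$ splits into at most $k$ routes within classes, separated by single steps.

Consider one of these routes within a class.
If the class is flexible, then from each of its directions at most one step stays in the class,
since two such steps would give (C2).
So the route is of the form $z^sz'$, with $|z|,|z'|\leqslant k$.
If the class is rigid, then replace the corresponding path by the piece from Lemma~\ref{l:reroute}.
This gives an extendable fragment $X$, with a description of polynomial size, such that $A$ accepts $\widehat X$.

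It remains to bound the exponents.
For a fixed closed route $z$, the profile of $\widehat{P_{z^{s+1}}}$ is determined by the profile of $\widehat{P_{z^s}}$,
and these profiles take at most $2^{2n(2n+1)}$ values.
So every exponent can be made at most $2^{2n(2n+1)}$ without changing any profiles.

The algorithm guesses a description of $X$, with the exponents in binary.
It computes the profiles of the saturated powers by repeated squaring,
glues all the profiles, and checks acceptance and extendability.
All this takes polynomial time.
\end{proof}

\section{Hardness of the non-emptiness problems}\label{s:hard}

All automata in this section are deterministic.
The first two reductions use several passes over the same graph, which are provided by the following result.

\begin{oldtheorem}[Kunc and Okhotin~\cite{KuncOkhotin}]\label{t:return}
A deterministic graph-walking automaton can be transformed in polynomial time
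to a deterministic automaton that accepts the same graphs, and accepts them only at the initial node.
\end{oldtheorem}

Given automata $A_1,\ldots,A_r$, one can transform each of them in this way and run them one after another.
So it is sufficient to prove hardness of deciding whether some graph is accepted by all automata in a given list.

Each automaton below begins by \emph{following a handle} for the direction $d$ from the relevant condition.
That is, it moves in the directions of the handle, and rejects if it sees a wrong label.
By Lemma~\ref{l:extend}, a handle with any fragment of common nodes attached is extendable.

Under (C1), it may be impossible to write anything in the labels.
Information is then encoded in the running time of a fixed automaton.

\begin{lemma}\label{l:progression}
If a signature satisfies \textup{(C1)}, then there are an automaton $A_0$ and integers $\alpha\geqslant1$ and $\beta$
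such that, for every $j\geqslant0$, the automaton $A_0$ accepts some graph in exactly $\alpha j+\beta$ moves.
\end{lemma}

\begin{proof}
Let $z$ be a non-empty route from an accessible direction $d$ to itself.
The automaton $A_0$ follows a handle for $d$, and arrives at a node $u_0$.
Then it works in rounds.
In each round, it moves in the direction $d$ and walks on according to $z$, accepting as soon as it sees a wrong label.
If the $s$-th round is completed, at a node $u_s$, then the automaton tries to walk along the directions of the handle backwards.
It accepts if the whole walk is possible and ends at the initial node; otherwise it returns to $u_s$.

The partial maps $v\mapsto v+c$, for $c\in D$, are injective.
So this test succeeds exactly when $u_s=u_0$.
For the same reason, an infinite sequence $u_0,u_1,\ldots$ in a finite graph would have to return to $u_0$.
Hence $A_0$ accepts every graph that contains the handle.
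If the handle is continued with $P_{z^s}$, then it makes at least $s$ moves.

Apply Lemma~\ref{l:unfold} to a very long accepting computation of $A_0$.
No configurations are repeated, so the fragment $H$ has very many nodes, and its spanning tree is very deep.
Cut the chords, and give each chord end a number of its own.
For a non-root node $v$, let $X_v$ be its subtree, regarded as a piece,
and let $E_v$ be the set of states in which the computation enters $X_v$ from the parent of $v$.
The number of possible profiles and sets is bounded independently of $H$.
So there are a non-root node $v$ and its proper descendant $v'$,
such that $X_v$ and $X_{v'}$ have the same profile and $E_v=E_{v'}$.
Then the part $J$ of $X_v$ outside $X_{v'}$ has no rare nodes and no chord ends.

Let $X^{(j)}$ consist of $j$ copies of $J$ in a row, followed by $X_{v'}$.
By induction, all these pieces have the same profile.
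Let $H_j$ be $H$ with $X_v$ replaced by $X^{(j)}$. It is extendable and accepted.
Note that $H_{j+1}$ is also $H$ with $X_{v'}$ replaced by $X^{(j)}$.

Neither replacement changes the computation outside the replaced piece.
In both cases, $X^{(j)}$ is entered through the same entries, once through each,
and so the automaton spends the same time in it.
Therefore, the computation on $H_{j+1}$ is longer than that on $H_j$
by the number $\alpha$ of configurations that the computation on $H$ has in $J$.
Since all nodes of $H$ are visited, $\alpha\geqslant1$.
\end{proof}

\begin{theorem}\label{t:nphard}
If a signature satisfies \textup{(C1)}, then non-emptiness over it is NP-hard.
\end{theorem}

\begin{proof}
The reduction is from 3-satisfiability, with the encoding of Stockmeyer and Meyer~\cite{StockmeyerMeyer}.
For a formula with $m$ variables, let $p_1,\ldots,p_m$ be the first $m$ primes not dividing $\alpha$.
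They are polynomially bounded.
A number $t$ encodes the assignment in which the $i$-th variable is true if and only if $p_i$ divides $t$.

For each clause, construct an automaton that simulates $A_0$
and counts its moves modulo the primes of the variables in this clause.
It accepts if $A_0$ accepts and the number of moves encodes an assignment satisfying the clause.
On a graph accepted by all these automata, the running time of $A_0$ encodes a satisfying assignment.
Conversely, by the Chinese remainder theorem, every assignment is encoded by some $\alpha j+\beta$ with $j\geqslant0$.
For a satisfying assignment, the graph from Lemma~\ref{l:progression} is accepted by all the automata.
\end{proof}

Under (C2), a string of bits can be written along a path.
An automaton need not be able to read this string backwards, but Theorem~\ref{t:return} makes that unnecessary.

\begin{theorem}\label{t:pspacehard}
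If a signature satisfies \textup{(C2)}, then non-emptiness over it is PSPACE-hard.
\end{theorem}

\begin{proof}
Define two trees $X_0$ and $X_1$ of common nodes,
each with an input terminal in the direction $-d$ and an output terminal in the direction $d$.

If $a_1\neq a_2$, then these are the paths of two routes from $d$ to $d$,
which begin with $(d,a_1,e_1)$ and with $(d,a_2,e_2)$, respectively.

If $a_1=a_2$, then let $c$ be an ambiguous direction with $e_2\to^* c$,
and let $b_0\neq b_1$ be common labels containing $-c$.
Take the path of a route from $d$ to $d$ that begins with $(d,a_1,e_1)$.
To its first node, in the direction $e_2$, attach the path of a route from $e_2$ to $c$ (possibly empty),
followed by a node labelled with $b_i$. The result is $X_i$.

In both cases, a fixed procedure reads one bit.
It moves in the direction $d$, learns $i$ from the label of the first node or of the last node of the side branch,
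and walks to the output terminal of $X_i$.
It checks all labels on the way, and rejects on a mismatch.
Following the handle and then repeating this procedure produces, on any graph,
a finite or infinite string of bits that depends only on the graph.
Every finite string of bits is a prefix of the string produced on some graph:
it is sufficient to attach the corresponding trees $X_i$ to the handle in a row.

By Kozen~\cite{Kozen}, it is PSPACE-hard to decide
whether given one-way deterministic automata $M_1,\ldots,M_r$ accept a common string.
Encode their input symbols and an end-marker by blocks of bits of equal length.
Let $A_i$ decode the bits produced on the graph, simulate $M_i$ up to the first end-marker, and accept if $M_i$ does.
Then $A_1,\ldots,A_r$ accept a common graph if and only if $M_1,\ldots,M_r$ accept a common string.
\end{proof}

Under (C3), a tree-walking automaton is simulated.
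Here moving backwards is necessary, and it is made possible by using blocks of one and the same shape.

\begin{theorem}\label{t:exphard}
If a signature satisfies \textup{(C3)}, then non-emptiness over it is EXP-hard.
\end{theorem}

\begin{proof}
Non-emptiness of deterministic tree-walking automata on binary trees is EXP-hard~\cite{Bojanczyk}.
Such an automaton $M$ chooses its move from its state and from the \emph{view} of the current node.
The view consists of the label, of whether the node is a leaf,
and of whether it is the root, a first child or a second child.
Encode the views by strings of $t$ bits, where $t$ is logarithmic in the size of $M$.

Take a node labelled with $a$, and attach to it the paths of routes from $e_1$ to $d$ and from $e_2$ to $d$ (possibly empty).
This tree has an input in the direction $-d$ and two outputs in the direction $d$.
Link $t+1$ copies of it into a tree with one input and $t+2$ outputs.
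Keep two of the outputs, numbered 1 and 2.
Since $d$ is flexible, there are an ambiguous $c$ with $d\to^* c$ and common labels $b_0\neq b_1$ containing $-c$.
To each of the other $t$ outputs, attach the path of a fixed route from $d$ to $c$,
followed by a node labelled with $b_0$ or $b_1$.
The resulting tree is called a \emph{unit}, and it stores $t$ bits.
All units have the same directions on their edges, and they differ only in these $t$ labels.

To \emph{inspect} a unit from its top node, an automaton traverses this fixed shape, keeping its position in the state.
It checks the labels, memorizes the $t$ bits, and returns to the top node.
It rejects if a label is wrong or if the bits do not encode a view.

The graph-walking automaton $A$ follows the handle, moves in the direction $d$, inspects a unit,
and checks that the stored view is that of a root.
Then it simulates $M$, using the views it reads.
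When $M$ moves to the $i$-th child, $A$ walks through the output $i$, inspects the next unit,
and rejects unless its view is that of an $i$-th child.
When $M$ moves up from an $i$-th child, $A$ moves in the direction $-d$,
walks backwards along the path from the top of a unit to its output $i$, and inspects that unit.
It accepts when $M$ accepts. The size of $A$ is polynomial in the size of $M$.

If $M$ accepts a tree, then replace its nodes with units and attach the result to the handle.
This fragment is extendable, and $A$ accepts it.

Conversely, let $A$ accept a graph.
For an address $w\in\{1,2\}^*$, let $g(w)$ be the node, if there is one,
reached from the top of the first unit by passing through the outputs listed in $w$.
By induction on time, whenever the simulated automaton is at the address $w$, the automaton $A$ is at $g(w)$.
Indeed, the check made on the way down ensures that each move up retraces the corresponding move down.
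Hence the view read at an address is the same at every visit, and it agrees with the address.
The visited addresses thus form a top part of a binary tree, on which $M$ accepts.
Adding leaves in place of the missing children gives a tree accepted by $M$.
\end{proof}

This completes the proof of Theorem~\ref{t:main}.
The complexity is now also known for each bound on the number of directions, starting from two.

\begin{corollary}\label{c:directions}
Let the signature be a part of the input, and let it have at most $k$ directions.
Then non-emptiness, for deterministic and for nondeterministic automata,
is PSPACE-complete for $k=2$, and EXP-complete for every fixed $k\geqslant3$.
\end{corollary}

\begin{proof}
Hardness follows from the examples after Theorem~\ref{t:main}, and membership in EXP is Corollary~\ref{c:exp}.
For $k=2$, each node has at most two ends, and so a connected fragment has at most two free ends.
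The component of the initial node can therefore be guessed node by node,
keeping only the profile of a piece with at most two terminals.
Here $B\leqslant3$, and the integer programs from the proof of Theorem~\ref{t:exp} are solvable in polynomial space.
\end{proof}

\section{Conclusion}

The complexity of non-emptiness for graph-walking automata has been determined for every fixed signature.
In Table~\ref{tab:results}, the results are set beside the known result for unrestricted signatures.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|}
\hline
signature & complexity & reference \\
\hline
fixed, of type 0 & in L (in NL if nondeterministic) & Thm~\ref{t:main} \\
fixed, of type 1 & NP-complete & Thm~\ref{t:main} \\
fixed, of type 2 & PSPACE-complete & Thm~\ref{t:main} \\
fixed, of type 3 & EXP-complete & Thm~\ref{t:main} \\
\hline
in the input, $k\leqslant2$ & PSPACE-complete & Cor~\ref{c:directions} \\
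in the input, $k\leqslant k_0$, for $k_0\geqslant3$ & EXP-complete & Cor~\ref{c:directions} \\
in the input, unrestricted & NEXP-complete & \cite{Martynova} \\
\hline
\end{tabular}
\caption{Non-emptiness of graph-walking automata, deterministic or nondeterministic.}
\label{tab:results}
\end{table}

Deterministic automata can be complemented and intersected in polynomial time~\cite{KuncOkhotin,MO_boolean,Martynova}.
So, over signatures of types 1, 2 and 3, their universality, inclusion and equivalence problems
are co-NP-complete, PSPACE-complete and EXP-complete, respectively.

Two questions are left open.
For a fixed signature, the algorithm in Theorem~\ref{t:exp} has a superlinear polynomial in the exponent;
is time $2^{O(n)}$ sufficient for deterministic automata?
And is the bound $O(\log N/\log\log N)$ on the number of directions in Corollary~\ref{c:exp} the best possible?

\end{document}
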